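\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title[Equilibria of charged hyperelastic solids: a short proof]
{A short existence proof for equilibria of charged hyperelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davoli, Molchanova, and Stefanelli
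that a polyconvex energy coupled with the capacity of a deformed conductor
has a minimizer among Sobolev homeomorphisms. Injectivity of the limit of a
minimizing sequence is obtained from one cut-off function and Morrey's
inequality on spheres. Neither the theory of mappings of finite distortion
nor fine potential theory is used, and the critical distortion exponent is
covered as well.
\end{abstract}

\maketitle

\section{Introduction}

A charged conductor lowers its electrostatic energy by taking a shape of
larger capacity, and the elastic forces in the conductor and in the
surrounding insulator resist this change. Davoli, Molchanova, and Stefanelli
\cite{DMS} described this competition variationally and proved that
equilibria exist. The purpose of this note is to obtain their theorem from
textbook tools.

The body occupies a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$,
and is clamped on a set $\Gamma_0\subset\partial\Omega$ of positive surface
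measure. The conductor is a subdomain $\omega\subset\subset\Omega$ with total
charge $Q$. For a fixed $q>d$, the \emph{admissible deformations} are
\[
\cA:=\{y\in W^{1,q}(\Omega;\R^d):\ y\colon\Omega\to y(\Omega)
\text{ is a homeomorphism},\ y=\mathrm{id}\text{ on }\Gamma_0\}.
\]
The elastic density $W\colon\Omega\times\R^{d\times d}\to[0,+\infty]$ is a
Carath\'eodory integrand (joint measurability and lower semicontinuity in the
matrix variable would suffice). We assume that, for some $c_W>0$ and $s>0$,
\begin{align}
\text{(Polyconvexity)}\quad&W(x,F)=\mathbb W(x,\cM(F))
\ \text{ with $\mathbb W(x,\cdot)$ convex},\label{poly}\\
\text{(Growth)}\quad&W(x,F)\ge c_W|F|^q+c_WK(F)^s-1/c_W.\label{growth}
\end{align}
Here $\cM(F)$ is the list of all minors of $F$, and the \emph{distortion}
$K(F)$ equals $|F|^d/\det F$ if $\det F>0$, equals $0$ if $F=0$, and equals
$+\infty$ otherwise.

The two \emph{electroelastic energies} of \cite{DMS} are
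\begin{align*}
\cF_1(y)&:=\int_\Omega W(x,\nabla y)\dd x+\frac{Q^2}{2\capacity(y(\bar\omega))},\\
\cF_2(y)&:=\int_\Omega W(x,\nabla y)\dd x
+\frac{Q^2}{2\capacity(y(\bar\omega);y(\Omega))}.
\end{align*}
In the first one the potential is grounded at infinity, and in the second one
outside the deformed body. For $E$ compact and $D\supset E$ open,
\begin{align*}
\capacity(E)&:=\inf\Big\{\int_{\R^d}|\nabla v|^2\dd\xi:\
v\in L^{2^*}(\R^d),\ \nabla v\in L^2,\ v\ge1\text{ a.e.\ near }E\Big\},\\
\capacity(E;D)&:=\inf\Big\{\int_D|\nabla v|^2\dd\xi:\
v\in W^{1,2}_0(D),\ v\ge1\text{ a.e.\ near }E\Big\},
\end{align*}
where $2^*=2d/(d-2)$ and ``near $E$'' means in some open neighborhood of $E$.
We call the functions $v$ above \emph{competitors}.

\begin{Theorem}[Existence of equilibria]\label{main}
Assume \eqref{poly}--\eqref{growth} with $q>d$ and $s\ge d-1$. Then each of
$\cF_1$ and $\cF_2$ attains its minimum on $\cA$.
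\end{Theorem}

For $s>d-1$ this is \cite[Theorem 1.1]{DMS}. As there, the Direct Method
needs two facts: (1) limits of admissible deformations with bounded energy
are admissible, and (2) the capacities are upper semicontinuous.

For (1), we carry a fixed cut-off function $\psi$ to the deformed
configurations. One integration by parts shows that the functions
$\psi\circ(y^n)^{-1}$, extended by zero, have gradients bounded in
$L^d(\R^d)$. If the limit of $y^n$ sent two points to the same point $z$,
then for a suitable $\psi$ these functions would take both values $0$ and $1$
on spheres around $z$ over an ever larger range of scales. Morrey's inequality
forbids this. For (2), a compactly supported competitor for the limit is
already a competitor for $y^n$ when $n$ is large.

Let us compare this with earlier work. In \cite{DMS}, fact (1) is deduced from
the lower semicontinuity of the distortion \cite{GI}, the positivity of the
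Jacobian \cite{KM}, the openness and discreteness theorem \cite{MV98}, and the
almost everywhere injectivity of weak limits \cite{BHM}. Fact (2) is proved
there by means of quasicontinuous representatives, smooth approximation of
sets, and continuity of the capacity along monotone sequences. None of these
results is needed here.

Other routes to (1) are known. Iwaniec and Onninen \cite{IO09,IO11} control
the inverse maps in $W^{1,d}$ for homeomorphisms onto a fixed, sufficiently
regular target; see also \cite{MolVod}. In the present problem the target
varies and may be rough. Dutta and Schl\"omerkemper \cite{DS} treat $s=d-1$ in
magnetoelasticity by first proving an open mapping theorem under the
Ciarlet--Ne\v cas condition. Closest to our Proposition~\ref{closure} is the
theorem of Romash and Sevost'yanov \cite{RS}: a locally uniform limit of
homeomorphisms satisfying ring modulus inequalities with a common integrable
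weight is a homeomorphism or a constant. Their approach uses moduli of curve
families, the Loewner property, and a study of uniform lightness and openness.

The ideas behind our estimates are not new. Estimating the inverse through the
cofactor matrix goes back to Ball \cite{Ball81}, and its $W^{1,d}$ form is
central to \cite{IO09,IO11}. The logarithmic bound for two connected sets
crossing many concentric spheres is classical \cite{Gehring},
\cite[Section 10]{Vaisala}, and is applied to inverse maps in \cite{SS,RS}.
The fixed-point argument in Section~\ref{sec:cap} is also standard, cf.\
\cite[Lemma 7.23]{Rudin}. The simplification comes from two choices. First,
$\psi\circ(y^n)^{-1}$ is defined on all of $\R^d$, so that (1) requires no
information on the boundary of $y^n(\Omega)$. Second, $\psi$ is centered at a
non-interior point of the offending fiber, so that no openness, discreteness,
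or lightness of the limit has to be established beforehand.

Section~\ref{sec:prel} lists the classical results we use. Facts (1) and (2)
are proved in Sections~\ref{sec:closure} and~\ref{sec:cap}, and
Theorem~\ref{main} in Section~\ref{sec:proof}. Section~\ref{sec:sharp}, which
is not needed for the theorem, shows that (1) fails for $s<d-1$.

\section{Notation and preliminaries}\label{sec:prel}

We write $B(z,t)$ for open balls and $S(z,t)$ for their boundaries. The
constants $C$ never depend on $n$. Maps in $W^{1,q}(\Omega;\R^d)$ are
identified with their continuous representatives on $\bar\Omega$. As in
\cite[Proposition 3.3]{DMS}, the word \emph{homeomorphism} refers to the open
set $\Omega$. If $d=2$, we read $2^*=\infty$; this exponent plays no role in
the proof. A quotient $Q^2/0$ means $+\infty$ if $Q\ne0$ and $0$ if $Q=0$.

As is customary, $\mathbb W(x,\cdot)$ is taken to be lower
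semicontinuous.\footnote{This costs no generality. The function equal to
$W(x,F)$ at $\cM(F)$, and to $+\infty$ off the range of $\cM$, is lower
semicontinuous, and it is superlinear by \eqref{growth} and $q>d$. The convex
envelope of such a function is lower semicontinuous
\cite[Corollary 3.47]{RW}. This envelope lies between $\mathbb W(x,\cdot)$ and
the function itself, so it can replace $\mathbb W(x,\cdot)$ in \eqref{poly}.
Measurability of $\mathbb W$ in $x$ is never used.}

\subsection{Morrey's inequality}\label{sub:morrey}
Since $q>d$, the embedding $W^{1,q}(\Omega)\subset C^0(\bar\Omega)$ is
compact, and $\osc_{\bar\Omega}u\le C\|\nabla u\|_{L^q(\Omega)}$, see
\cite{AF}. On a sphere, which has dimension $d-1$, Morrey's inequality holds
with exponent $d$. By scaling, it reads
$(\osc_{S(z,t)}f)^d\le Ct\int_{S(z,t)}|\nabla f|^d\dd\mathcal H^{d-1}$ for
smooth $f$, with $C=C(d)$. Dividing by $t$ and integrating gives
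\begin{equation}\label{morrey}
\int_0^\infty\Big(\osc_{S(z,t)}f\Big)^d\,\frac{\mathrm dt}{t}
\le C\int_{\R^d}|\nabla f|^d\dd\xi.
\end{equation}
By mollification and Fatou's lemma, \eqref{morrey} holds for every continuous
$f\in W^{1,d}(\R^d)$.

\subsection{Jacobians and minors}\label{sub:minors}
Let $y\in W^{1,q}(\Omega;\R^d)$. If $y$ is injective in $\Omega$ and
$\det\nabla y\ge0$ a.e., the change-of-variables formula \cite{MM} states that
\begin{equation}\label{cov}
\int_{y(\Omega)}g\dd\xi=\int_\Omega(g\circ y)\det\nabla y\dd x
\qquad\text{for all bounded Borel functions }g.
\end{equation}
For any such $y$, injective or not, the Piola identity reads
\begin{equation}\label{piola}
\int_\Omega(\cof\nabla y)\nabla\phi\dd x=0
\qquad\text{for all }\phi\in W^{1,q}_0(\Omega).
\end{equation}
If $y^n\rightharpoonup y$ in $W^{1,q}$, then
$\cM(\nabla y^n)\rightharpoonup\cM(\nabla y)$ in $L^{q/d}$. For the last two
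facts see \cite{Ball77} or \cite[Chapter 8]{Dac}.

\subsection{Brouwer's theorems}\label{sub:brouwer}
A continuous map of a closed ball of $\R^d$ into itself has a fixed point. A
continuous injection $y\colon\Omega\to\R^d$ has open image and is a
homeomorphism onto it (invariance of domain). See \cite{FG}.

\section{Closure of admissible deformations}\label{sec:closure}

We start by estimating a cut-off function in the deformed configuration.

\begin{Lemma}[Transport of a cut-off]\label{cutoff}
Let $y\in W^{1,q}(\Omega;\R^d)$ be a homeomorphism with
$K(\nabla y)\in L^{d-1}(\Omega)$, and let $\psi\in C_c^\infty(\Omega)$. Set
$f:=\psi\circ y^{-1}$ in $y(\Omega)$ and $f:=0$ elsewhere. Then $f$ is
continuous, $f\in W^{1,d}(\R^d)$, and
\[
\int_{\R^d}|\nabla f|^d\dd\xi\le
C(d)\,\|\nabla\psi\|_\infty^d\int_\Omega K(\nabla y)^{d-1}\dd x.
\]
\end{Lemma}

\begin{proof}
The function $f$ is continuous on the open set $y(\Omega)$ and vanishes off
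its compact subset $y(\operatorname{supp}\psi)$, so $f\in C^0_c(\R^d)$. Since
$K(\nabla y)$ is finite a.e., we have $\det\nabla y\ge0$ and
\[
|\cof\nabla y|\le C|\nabla y|^{d-1}
=C\big(K(\nabla y)\det\nabla y\big)^{(d-1)/d}\quad\text{a.e.}
\]
Let $\varphi\in C_c^\infty(\R^d)$. The chain rule and the identity
$(\cof F)F^T=(\det F)I$ give
$(\cof\nabla y)\nabla(\varphi\circ y)=(\det\nabla y)\,(\nabla\varphi)\circ y$.
Hence, by \eqref{cov} and by \eqref{piola} with
$\phi=\psi\,(\varphi\circ y)$,
\[
\int_{\R^d}f\,\nabla\varphi\dd\xi
=\int_\Omega\psi\,(\cof\nabla y)\nabla(\varphi\circ y)\dd x
=-\int_\Omega(\varphi\circ y)\,(\cof\nabla y)\nabla\psi\dd x.
\]
By H\"older's inequality with $d'=d/(d-1)$, the modulus of the right-hand side
is at most
\[
C\|\nabla\psi\|_\infty\Big(\int_\Omega K(\nabla y)^{d-1}\dd x\Big)^{1/d}
\Big(\int_\Omega|\varphi\circ y|^{d'}\det\nabla y\dd x\Big)^{1/d'}.
\]
By \eqref{cov}, the last factor is at most $\|\varphi\|_{L^{d'}(\R^d)}$. The
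claim follows by duality.
\end{proof}

\begin{Proposition}[Closure]\label{closure}
Let $y^n\in W^{1,q}(\Omega;\R^d)$ be homeomorphisms with $K(\nabla y^n)$
bounded in $L^{d-1}(\Omega)$. If $y^n$ converges uniformly to a nonconstant
map $y$, then $y$ is a homeomorphism.
\end{Proposition}

\begin{proof}
By invariance of domain it is enough to prove that $y$ is injective. Suppose
that some fiber $Z:=\{x\in\Omega:y(x)=z\}$ has more than one point. It is a
proper, relatively closed subset of the connected set $\Omega$, so it is not
open. Choose $a\in Z$ not interior to $Z$, and then choose
$b\in Z\setminus\{a\}$, $b'\in\Omega\setminus Z$, and $r>0$ with
$\bar B(a,2r)\subset\Omega\setminus\{b,b'\}$. The sets
\[
U_1:=B(a,r),\qquad U_0:=\Omega\setminus\bar B(a,2r)
\]
are connected: as $d\ge2$, a path in $\Omega$ between points of $U_0$ can be
diverted along a sphere slightly larger than $S(a,2r)$. The set $U_0$ contains
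$b$ and $b'$, while $U_1$ contains $a$ and some point $a'\notin Z$. Put
\[
\rho:=\min\{|y(a')-z|,|y(b')-z|\}>0,\qquad
\delta_n:=\sup_\Omega|y^n-y|\to0.
\]

Fix $\psi\in C_c^\infty(B(a,2r))$ with $\psi=1$ on $U_1$, and let $f^n$ be the
function that Lemma~\ref{cutoff} associates with $y^n$ and $\psi$. On each of
$U_0$ and $U_1$, the continuous function $|y^n-z|$ takes a value $\le\delta_n$
and a value $\ge\rho-\delta_n$. Therefore every sphere $S(z,t)$ with
$\delta_n<t<\rho-\delta_n$ meets both $y^n(U_0)$, where $f^n=0$, and
$y^n(U_1)$, where $f^n=1$. For large $n$, inequality \eqref{morrey} and
Lemma~\ref{cutoff} now give
\[
\int_{\delta_n}^{\rho-\delta_n}\frac{\mathrm dt}{t}
\le C\int_{\R^d}|\nabla f^n|^d\dd\xi\le C.
\]
This is impossible, because $\delta_n\to0$.
\end{proof}

\section{Capacity: upper semicontinuity}\label{sec:cap}

\begin{Proposition}[Upper semicontinuity]\label{usc}
Let $y^n,y\colon\Omega\to\R^d$ be homeomorphisms onto their images, with
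$y^n\to y$ uniformly. Then
\begin{align}
\limsup_{n\to\infty}\capacity(y^n(\bar\omega))
&\le\capacity(y(\bar\omega)),\label{usc1}\\
\limsup_{n\to\infty}\capacity(y^n(\bar\omega);y^n(\Omega))
&\le\capacity(y(\bar\omega);y(\Omega)).\label{usc2}
\end{align}
\end{Proposition}

\begin{proof}
Write $E:=y(\bar\omega)$ and $D:=y(\Omega)$. Any neighborhood of the compact
set $E$ contains $y^n(\bar\omega)$ for large $n$. Thus each competitor for
$\capacity(E)$ is a competitor for $\capacity(y^n(\bar\omega))$ for large $n$,
and \eqref{usc1} follows.

In the definition of $\capacity(E;D)$ it suffices to use competitors with
compact support in $D$. Indeed, given a competitor $v$, take
$v_j\in C_c^\infty(D)$ with $v_j\to v$ in $W^{1,2}$, and
$\eta\in C_c^\infty(D)$ with $\eta=1$ near $E$. Then $\eta v+(1-\eta)v_j$ has
compact support, equals $v$ near $E$, and tends to $v$ in $W^{1,2}$.

Let $v$ be a competitor with compact support $G\subset D$. Choose $\delta>0$
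such that $\bar B(\zeta,\delta)\subset D$ for all $\zeta\in G$. If
$\zeta\in G$ and $\sup_\Omega|y^n-y|\le\delta$, the continuous map
\[
\xi\mapsto\zeta+\xi-y^n(y^{-1}(\xi))
\]
sends $\bar B(\zeta,\delta)$ into itself. At a fixed point we have
$y^n(y^{-1}(\xi))=\zeta$. Hence $G\subset y^n(\Omega)$ for large $n$. It
follows that $v$, extended by zero, is a competitor for
$\capacity(y^n(\bar\omega);y^n(\Omega))$ for large $n$, with the same
Dirichlet integral. Taking the infimum over $v$ proves \eqref{usc2}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $i\in\{1,2\}$. If $\inf_\cA\cF_i=+\infty$, then $\mathrm{id}\in\cA$ is a
minimizer. Otherwise, let $y^n\in\cA$ be a minimizing sequence with finite
energies. By \eqref{growth} and $s\ge d-1$, the gradients $\nabla y^n$ are
bounded in $L^q$ and the distortions $K(\nabla y^n)$ are bounded in $L^{d-1}$.
Since $y^n=\mathrm{id}$ on $\Gamma_0$, Subsection~\ref{sub:morrey} gives a
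subsequence along which
\[
y^n\rightharpoonup y\ \text{ in }W^{1,q}(\Omega;\R^d),\qquad
y^n\to y\ \text{ uniformly on }\bar\Omega.
\]
We may also assume that $\int_\Omega W(x,\nabla y^n)\dd x$ has a limit $\ell$.
The map $y$ equals the identity on $\Gamma_0$, so it is not constant, and
Proposition~\ref{closure} yields $y\in\cA$.

The elastic term is treated by Ball's argument \cite{Ball77}. By the weak
continuity of minors and Mazur's lemma, there are finite convex combinations
$\sum_{k\ge n}\lambda^n_k\,\cM(\nabla y^k)$ that converge a.e.\ to
$\cM(\nabla y)$. Since $\mathbb W(x,\cdot)$ is convex and lower
semicontinuous,
\[
W(x,\nabla y)\le\liminf_{n\to\infty}\sum_{k\ge n}\lambda_k^n\,W(x,\nabla y^k)
\quad\text{a.e.\ in }\Omega.
\]
Fatou's lemma gives $\int_\Omega W(x,\nabla y)\dd x\le\ell$.

The function $t\mapsto Q^2/(2t)$ is nonincreasing and continuous from
$[0,+\infty]$ to itself. By Proposition~\ref{usc}, the electrostatic term of
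$\cF_i(y)$ is therefore at most the lower limit of those of $\cF_i(y^n)$.
Adding the two bounds, we obtain
\[
\cF_i(y)\le\liminf_{n\to\infty}\cF_i(y^n)=\inf_\cA\cF_i,
\]
so $y$ is a minimizer.\qed

\section{On the distortion exponent}\label{sec:sharp}

The exponent $d-1$ in Proposition~\ref{closure} cannot be lowered, as a
variant of an example of Ball \cite{Ball81} shows. Write
$x=(x',x_d)\in\R^{d-1}\times\R$, let $\Omega=\{|x'|<1,\ |x_d|<1\}$, and let
$\Gamma_0$ be the lateral boundary of this cylinder. The maps
\[
y^n(x):=\big(x',\,\max\{|x'|,1/n\}\,x_d\big)
\]
belong to $\cA$ and are uniformly Lipschitz. Since $\det\nabla y^n\ge|x'|$,
we have $K(\nabla y^n)\le C/|x'|$, and this bound is integrable to every
positive power $s<d-1$. However, the limit $y(x)=(x',|x'|x_d)$ collapses the
axis of the cylinder to a point. This example concerns only the closure
property. We make no claim about the existence of minimizers for $s<d-1$.

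\end{document}
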